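# Separation of variables for a spinning test black hole in Kerr spacetime: canonical formalism at quadratic order in spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramond and Isoyama constructed canonical and action-angle coordinates for a spinning test body in the Schwarzschild spacetime, at linear order in spin. We extend their result to the Kerr spacetime and to quadratic order in spin, for arbitrary eccentricity, inclination and spin direction. We construct canonical coordinates on the ten-dimensional physical phase space. In these coordinates the Hamilton–Jacobi equation of a test black hole separates, with explicit rational potentials. The motion reduces to decoupled quadratures, and the actions and frequencies to complete elliptic integrals. For any other value of the spin-induced quadrupole, we prove that Rüdiger's invariant has no smooth continuation to quadratic order, so that no such separation exists.

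## Introduction and Summary

### A. Introduction

Models of extreme mass-ratio inspirals are built on the actions and frequencies of test-body motion. For a spinning body, this motion obeys the Mathisson–Papapetrou–Tulczyjew–Dixon (MPTD) equations. Under the Tulczyjew–Dixon spin supplementary condition (TD SSC) they form a Hamiltonian system on a ten-dimensional phase space $\mathcal P$, on which the spacetime coordinates do not Poisson-commute. Ramond and Isoyama [1] found canonical coordinates on $\mathcal P$ in Schwarzschild, at linear order in spin, and deduced action-angle variables and frequencies.

The linear-in-spin problem is now also solved in Kerr. Witzany's Hamilton–Jacobi analysis [2] was followed by explicit actions and frequencies [3, 4]. Skoupý and Witzany [5] separated the equations of motion by shifting the worldline, and Seenivasan et al. [6] extended this to all spacetimes with a non-degenerate Killing–Yano tensor.

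Beyond linear order, the body's structure matters. Compère, Druart and Vines [7] extended the Carter and Rüdiger [8] constants to quadratic order when the quadrupole is that of a black hole. Liouville integrability was then proved in Refs. [9, 10]. Ramond [11] has since extended the constants through quartic order and found numerically that they fail at quintic order.

These works provide commuting integrals but no separating variables, and Refs. [10, 11] list action-angle variables among the applications they make possible. Canonical variables exist at quadratic order for the Newton–Wigner condition [12], but the Hamiltonian is not separated in them. The explicit quadratic-in-spin solutions known to us concern special orbits, such as equatorial or quasicircular ones [13], or weak-field expansions.

Here we separate the quadratic-in-spin dynamics for generic Kerr orbits. We borrow Marck's frame [14], the Souriau–Künzle symplectic form [15] written as a minimal coupling [16], and Moser's deformation method [17]. The first step of our transformation is a worldline shift in the spirit of Ref. [5]. The separability of the Proca equation in Kerr [18] suggested that the result should hold, but is not used. Our separation stops at quadratic order, below the order reached by the integrals of Ref. [11].

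### B. Outline of the work

Let $\mu^2=-p_ap^a$ and $u^a=p^a/\mu$. Let $s^a$ be the spin vector, orthogonal to $u^a$ and of fixed norm $S_\circ$. The Hamiltonian is [10, 11]

$$H=-\tfrac12\mu^2-\tfrac12\kappa\,\mathcal E_{ab}s^as^b,\qquad \mathcal E_{ab}=R_{acbd}u^cu^d,\tag{0.1}$$

with $\kappa=1$ for a black hole. In Boyer–Lindquist coordinates, set $z=-a\cos\theta$, $\Sigma=r^2+z^2$, $\Delta=r^2-2Mr+a^2$, $E=-p_t$, $L=p_\phi$, and

$$P=E(r^2+a^2)-aL,\qquad T=\frac{L}{\sin\theta}-aE\sin\theta,\qquad K_0=p_\theta^2+T^2+\mu^2z^2 .\tag{0.2}$$

Let $\mathcal G$ be the set of future timelike $(x,p)$ outside the horizon with $K_0>\mu^2z^2$. This inequality removes only the codimension-two set $p_\theta=T=0$. For a mass $m$ and a separation constant $K$, we abbreviate

$$b=\frac{\sqrt K}{m},\quad \varepsilon=\frac Em,\quad \Lambda=\frac{a^2E-aL}{m},\quad \sigma=\varepsilon b^2-\Lambda,\quad X=r^2+b^2,\quad Y=b^2-z^2 .\tag{0.3}$$

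#### 1. Canonical formalism

**Result 1.** *Above any compact subset of $\mathcal G$, and for $S_\circ$ small enough, $\mathcal P$ has canonical coordinates $(t,r,\theta,\phi,\varpi;\,p_t,p_r,p_\theta,p_\phi,S_\parallel)$ in which $E$ and $L$ are the Killing charges of the spinning body, and*

$$H=H_c-\tfrac12(\kappa-1)\,\mathcal E_{ab}s^as^b+O(3).$$

*Here $H_c=-m^2/2$, and $(m,K)$ is the solution close to $(\mu,K_0)$ of the separated equations*

$$\Delta^2p_r^2=\mathcal R:=P^2-\Delta\,(m^2r^2+K+U),\qquad p_\theta^2=\Theta:=K-m^2z^2-T^2+V,\tag{0.4}$$

*with*

$$U=\frac{2m\sigma b}{X}S_\parallel+S_\parallel^2\left[\frac{(r^2-2b^2)\Delta}{X^2}-\frac{2r(r-M)}{X}\right]+(3S_\parallel^2-S_\circ^2)\frac{(\varepsilon^2-1)r^2+Mr}{b^2},\tag{0.5a}$$

$$V=\frac{2m\sigma b}{Y}S_\parallel+S_\parallel^2\left[\frac{2z^2}{Y}-\frac{(z^2+2b^2)(a^2-z^2)}{Y^2}\right]-(3S_\parallel^2-S_\circ^2)\frac{(\varepsilon^2-1)z^2}{b^2}.\tag{0.5b}$$

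*The physical position, momentum and spin are given explicitly by Eq. (3.9).*

#### 2. Action-angle variables and Hamiltonian frequencies

**Result 2.** *For $\kappa=1$, the motion through quadratic order is given by the decoupled quadratures (4.1)–(4.2). For bound orbits, the actions and frequencies are given by the complete elliptic integrals (4.3) and by Eq. (4.4).*

#### 3. Bodies other than black holes

The loss of integrability for $\kappa\neq1$ has been inferred from the failure of particular ansätze and from numerical resonant averages [7, 10, 11]. We prove the following without an ansatz.

**Result 3.** *Let $|a|<M$ and $\kappa\ne1$. For every integer $N\geq3$, there are eccentric bound equatorial geodesics along which Marck's phase advances by $N\pi$ per radial period. Near any of them, Rüdiger's invariant admits no smooth, stationary, axisymmetric correction of degree two in the spin that makes it conserved up to $O(3)$.*

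### C. Organisation and conventions

Section I sets up the geometry, Sec. II constructs canonical coordinates, and Sec. III separates the Hamiltonian, proving Result 1. Sections IV and V prove Results 2 and 3. Appendix A lists the brackets that we need.

We set $G=c=1$, use Wald's conventions and neglect self-force effects. The symbol $O(n)$ denotes terms of degree at least $n$ in the spin, uniformly on compact sets. Hamilton's equations are $\iota_{X_H}\omega=-dH$, with evolution parameter $\bar\tau$. In Secs. I–III, the abbreviations (0.3) are evaluated at $(m,K)=(\mu,K_0)$ unless stated otherwise.

## I. Covariant Hamiltonian formalism in Kerr

### A. The quadratic-in-spin system

Complete $u$ and $s$ into an oriented orthonormal frame $(u,f_1,f_2,s/S_\circ)$, and let $D$ be the covariant differential. The symplectic form of $\mathcal P$ is [15]

$$\omega=d\,(p_a\,dx^a+S_\circ\,f_2\cdot Df_1).\tag{1.1}$$

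This is the form of the 12-dimensional leaves of Ref. [1], pulled back to the surface where the TD SSC holds. Its inverse is therefore the Dirac bracket. With this bracket, the Hamiltonian (0.1) generates the MPTD equations with a spin-induced quadrupole [10, 11].

### B. The Kerr spacetime and its symmetries

With $\xi=\partial_t$, the principal tensor of Kerr [19] satisfies

$$h=r\,dr\wedge(dt-a\sin^2\!\theta\,d\phi)+z\sin\theta\,d\theta\wedge\big((r^2+a^2)d\phi-a\,dt\big),\qquad \nabla_ch_{ab}=\xi_ag_{bc}-\xi_bg_{ac}.\tag{1.2}$$

In an oriented orthonormal frame $(u,e_i)$, represent a 2-form $h$ by the complex 3-vector $h_{i0}+\tfrac i2\epsilon_{ijk}h_{jk}$, where the index $0$ means contraction with $u$. For the principal tensor, call this vector $\vec W=\vec k+i\vec b$. Put $\zeta=r+iz$ and $\Psi=M/\zeta^3=A+iB$. Then

$$\vec W\cdot\vec W=\zeta^2,\qquad \nabla\xi\ \leftrightarrow\ -\Psi\vec W,\qquad Q_{ij}:=R_{i0j0}+\tfrac i2\epsilon_{ikl}R_{klj0}=\Psi\Big(\delta_{ij}-\frac{3W_iW_j}{\zeta^2}\Big).\tag{1.3}$$

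These are the standard expressions in Carter's frame, where $\vec W=(\zeta,0,0)$. They hold in every frame because Lorentz transformations act as complex rotations. We write $\Psi\vec W=\vec g+i\vec c$ and $\xi=\varepsilon u-n_ie_i$, so that $\vec n^{\,2}=\varepsilon^2-1+2Mr/\Sigma$.

Carter's Killing tensor is $K_{ab}={}^*h_{ac}\,{}^*h_b{}^c$. It gives $|\vec b|^2=K_{ab}u^au^b=b^2$, and $\Lambda=K_{ab}\xi^au^b=\varepsilon b^2-\vec b\cdot(\vec k\times\vec n)$.

Marck's frame is the one in which $\vec b=(0,0,b)$ and $\vec k=(\rho,0,q)$ with $\rho>0$. In this frame,

$$q=\frac{rz}{b},\qquad \rho^2=\frac{XY}{b^2},\qquad X-Y=\Sigma,\qquad X+Y=\rho^2+q^2+b^2,\qquad \sigma=b\rho\,n_2 .\tag{1.4}$$

The frame is smooth on all of $\mathcal G$. Also $\vec g=(A\rho,0,Aq-Bb)$ and $\vec c=(B\rho,0,Bq+Ab)$. We set $j=\rho n_3-qn_1$.

### C. Structure equations

We regard Marck's frame as a function on $\mathcal G$. Define 1-forms on $\mathcal G$ by

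$$dx^a=\beta_0u^a+\beta_ie_i^a,\qquad Du^a=w_ie_i^a,\qquad \alpha_3=e_2\cdot De_1\ \text{(and cyclically)}.$$

On spatial vectors, the projected differential is $D=d+\vec\alpha\times$. Equations (1.2) and (1.3) give

$$D\vec k=\vec n\,\beta_0+\varepsilon\vec\beta+\vec w\times\vec b,\qquad D\vec b=\vec\beta\times\vec n+\vec k\times\vec w,\qquad D\vec n=\varepsilon\vec w-\vec g\,\beta_0+\vec c\times\vec\beta .\tag{1.5}$$

The terms in $\vec w$ come from the change of rest frame. The first two equations determine $\vec\alpha$ algebraically (Appendix A).

### D. Geodesics with parallel-transported spin

Let $\Gamma$ be the Hamiltonian vector field of $-\mu^2/2$. It has $\beta_0=\mu$ and $\vec\beta=\vec w=0$, so

$$\vec\alpha(\Gamma)=(0,0,\Omega),\qquad \Omega=\frac{\mu n_2}{\rho}=\frac{\mu\sigma b}{XY}.\tag{1.6}$$

A prime will denote the proper-time derivative along a geodesic, with the spin parallel transported. The quantities $\mu,\varepsilon,b,\sigma,\Lambda,s_3$ are constant, and

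$$\rho'=n_1,\quad q'=n_3,\quad n_1'=\frac{n_2^2}{\rho}-A\rho,\quad n_2'=-\frac{n_1n_2}{\rho},\quad n_3'=-g_3,\quad s_1'=\frac{n_2s_2}{\rho},\quad s_2'=-\frac{n_2s_1}{\rho}.\tag{1.7}$$

Thus $\vec k$ moves in the Newtonian potential $-\mathrm{Re}(M/\zeta)$ of two centres at $\mp i\vec b$. This potential is familiar as a Newtonian analogue of Kerr [20]. Carter's equations read

$$\Sigma^2r'^2=\mathsf R(r):=(\varepsilon X-\sigma)^2-\Delta X,\qquad \Sigma^2z'^2=-\mathsf R\big|_{r\to iz,\;M\to0}.\tag{1.8}$$

## II. Canonical coordinates on $\mathcal P$

### A. The symplectic form in Marck's frame

Write $\vec s=(s_\perp\cos\varpi,s_\perp\sin\varpi,s_3)$ in Marck's frame. This identifies the part of $\mathcal P$ above $\mathcal G$ with $\mathcal G\times S^2$, and Eq. (1.1) becomes

$$\omega=\omega_c+d(\vec s\cdot\vec\alpha),\qquad \omega_c=\omega_0+ds_3\wedge d\varpi,\qquad \omega_0=dp_\alpha\wedge dx^\alpha .\tag{2.1}$$

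For vectors $U_1,U_2$, put $(\vec\alpha\times\vec\alpha)(U_1,U_2)=\vec\alpha(U_1)\times\vec\alpha(U_2)$. The curvature of $\vec\alpha$ is $\vec F=d\vec\alpha+\vec\alpha\times\vec\alpha$. Differentiating $e_2\cdot De_1$ and its cyclic permutations gives

$$F_i(U_1,U_2)=-\tfrac12\epsilon_{ijk}R_{jkcd}\,U_1^cU_2^d+\big[\vec w(U_1)\times\vec w(U_2)\big]_i .\tag{2.2}$$

For a 1-form $\gamma$ on $\mathcal G$, define the vector $\gamma^\sharp$ by $\iota_{\gamma^\sharp}\omega_0=-\gamma$. In particular, $\gamma^\sharp$ acts on $-\mu^2/2$ as $-\gamma(\Gamma)$. We set $v=(\vec s\cdot\vec\alpha)^\sharp$.

### B. Construction of canonical coordinates

Let $\omega_\nu=\omega_c+\nu\,d(\vec s\cdot\vec\alpha)$ for $0\le\nu\le1$. Let $\Phi_\nu$ be the flow of the vector field $\mathcal V_\nu$ defined by $\iota_{\mathcal V_\nu}\omega_\nu=-\vec s\cdot\vec\alpha$. Cartan's formula shows that $\Phi_\nu^*\omega_\nu$ does not depend on $\nu$. Hence $\Phi:=\Phi_1$ satisfies $\Phi^*\omega=\omega_c$ exactly.

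The equation for $\mathcal V_\nu$ splits into a spin part and an orbital part. The spin part says that $\mathcal V_\nu$ moves $\vec s$ by $-\nu\,\vec\alpha(\mathcal V_\nu)\times\vec s$. The orbital part is then

$$\iota_{\mathcal V_\nu}\big(\omega_0+\vec s\cdot\vec F_\nu\big)=-\vec s\cdot\vec\alpha,\qquad \vec F_\nu=\nu\vec F-\nu(1-\nu)\,\vec\alpha\times\vec\alpha .\tag{2.3}$$

On a compact set, this is uniquely solvable for small $S_\circ$, and the flow exists up to $\nu=1$. The orbital component of the solution is $v+(\vec s\cdot\iota_v\vec F_\nu)^\sharp+O(3)$.

Each application of $\mathcal V_\nu$ raises the spin degree by at least one. For a function $f$ on $\mathcal G$, therefore,

$$f\circ\Phi=f+\int_0^1\!d\nu\,\mathcal V_\nu f+\int_0^1\!d\nu\int_0^\nu\!d\tilde\nu\,\mathcal V_{\tilde\nu}\mathcal V_\nu f+O(3).$$

The first integral contains $-\tfrac16\big(\vec s\cdot(\vec\alpha(v)\times\vec\alpha)\big)^\sharp f$. The motion of $\vec s$ in the second integral gives the opposite term. What remains is

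$$f\circ\Phi=f+vf+\tfrac12v(vf)+\tfrac12(\vec s\cdot\iota_v\vec F)^\sharp f+O(3),\qquad \vec s\circ\Phi=\vec s-\tfrac12\vec\alpha(v)\times\vec s+O(3).\tag{2.4}$$

Now let $\eta$ be a Killing field, lifted to $\mathcal G\times S^2$ at fixed $\vec s$. Its charge for $\omega_\nu$ is $J_\nu=p\cdot\eta+\nu\,\vec s\cdot\vec\alpha(\eta)$, and $J_1=p\cdot\eta+\tfrac12S^{ab}\nabla_a\eta_b$ is the MPTD charge. Since $\mathcal V_\nu J_\nu=-\vec s\cdot\vec\alpha(\eta)=-\partial_\nu J_\nu$, we have $J_1\circ\Phi=p\cdot\eta$ exactly.

### C. The Hamiltonian at quadratic order

Applying Eq. (2.4) to $f=-\mu^2/2$, and adding the quadrupole term, gives

$$H\circ\Phi=-\tfrac12\mu^2-s_3\Omega+H_2+O(3),\qquad 2H_2=-s_3\,v(\Omega)+\vec s\cdot\vec F(\Gamma,v)-\kappa\,\mathcal E_{ij}s_is_j .\tag{2.5}$$

Since $\vec w(\Gamma)=0$, Eq. (2.2) gives $\vec s\cdot\vec F(\Gamma,v)=\mathrm{Im}\,Q_{ij}\,s_iy_j$, where $\vec y=\mu\vec\beta(v)$ is the spatial worldline shift multiplied by $\mu$. By Appendix A,

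$$\vec y=\frac1b\Big(-qs_1-\frac{b^2+q^2}{\rho}s_3,\ -qs_2,\ \rho s_1+qs_3\Big).$$

With $\vec W=(\rho,0,q+ib)$, this gives the key identity

$$\vec W\cdot(\vec s+i\vec y)=0 .\tag{2.6}$$

For $\kappa=1$, the last two terms of $2H_2$ combine into $-\mathrm{Re}[Q_{ij}s_i(s_j+iy_j)]$. By Eq. (2.6), the $W_iW_j$ part of the curvature drops out. This is what singles out black holes. The two terms reduce to

$$-AS_\circ^2+B\,\vec s\cdot\vec y=-\frac{c_3}{b}s_\perp^2+\Big(\frac{Bq}{b}-A\Big)s_3^2+B\,\frac{\rho^2-b^2-q^2}{b\rho}\,s_1s_3 .\tag{2.7}$$

For the first term of $2H_2$, Appendix A gives $v(\Omega)=s_i\Omega_i$, with

$$\begin{aligned}\Omega_1&=\frac{\Lambda qn_2}{b^3\rho^2}-\frac{n_1n_3}{\rho^2}-\frac{\vec k\cdot\vec c}{b\rho},\qquad \Omega_2=\frac{n_2n_3}{\rho^2}-\frac{\Lambda j}{b^3\rho^2},\\ \Omega_3&=-\frac{n_3^2+\varepsilon^2}{\rho^2}+\frac{2\varepsilon n_2(b^2+q^2)}{b\rho^3}+\frac{n_2^2(b^2-q^2)}{b^2\rho^2}-\frac{b^2c_3+q\,\vec k\cdot\vec c}{b\rho^2}.\end{aligned}\tag{2.8}$$

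## III. Separation of variables

In this section $H_2$ is taken at $\kappa=1$. The term proportional to $\kappa-1$ is already quadratic in spin, so the transformations leave it unchanged up to $O(3)$.

Using $\vec k\cdot\vec c=B\rho^2+qc_3$, Eqs. (2.7) and (2.8) give

$$2H_2=s_3(C_1s_1+C_2s_2)+C_3s_3^2-\frac{c_3}{b}s_\perp^2,\tag{3.1}$$

where

$$C_1=\frac{n_1n_3}{\rho^2}+\frac{g_3}{\rho}-\frac{\Lambda qn_2}{b^3\rho^2}+\frac{2B\rho}{b},\qquad C_2=-\frac{n_2n_3}{\rho^2}+\frac{\Lambda j}{b^3\rho^2},$$

$$C_3=\frac{n_3^2+\varepsilon^2-2n_2^2}{\rho^2}+\Big(\frac{\sigma^2}{b^4}-\frac{2\varepsilon\sigma}{b^2}\Big)\frac{b^2+q^2}{\rho^4}+\frac{(b^2+q^2)c_3}{b\rho^2}+\frac{2Bq}{b}-A .$$

We show that, up to a total derivative, $H_2$ is the quadratic part of $H_c$.

### A. The precessing terms

Equation (1.7) gives $j'=Bb\rho-qn_2^2/\rho$, and

$$\Big(\frac{n_3s_1}{\rho}\Big)'=\frac{n_2n_3s_2-n_1n_3s_1}{\rho^2}-\frac{g_3s_1}{\rho},\qquad \Big(\frac{qs_2}{\rho}\Big)'=\frac{js_2-qn_2s_1}{\rho^2},\qquad (js_1-qn_2s_2)'=Bb\rho\,s_1 .$$

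The whole dependence on $\varpi$ is therefore a total derivative:

$$C_1s_1+C_2s_2=G_1',\qquad G_1=-\frac{n_3s_1}{\rho}+\frac{\Lambda q\,s_2}{b^3\rho}+\frac{2(js_1-qn_2s_2)}{b^2}.\tag{3.2}$$

### B. The remaining terms

For a function $f(r)$ that is even when $M=0$, define

$$\langle f\rangle=\frac{f(r)-f(r)|_{r\to iz,\,M\to0}}{\Sigma},$$

with $\varepsilon,\sigma,b$ held fixed. The substitution sends $X$ to $Y$ and $U$ to $V$. We have

$$\langle X^{-1}\rangle=-\frac1{XY},\qquad \langle X^{-2}\rangle=-\frac{X+Y}{(XY)^2},\qquad \langle X^{-3}\rangle=\frac1{(XY)^2}-\frac{(X+Y)^2}{(XY)^3}.$$

Write $U=U_1+U_2$ by spin degree, with $S_\parallel=s_3$. Then $U_2=s_3^2\,\mathsf A+(3s_3^2-S_\circ^2)\,\mathsf N$, where $\mathsf A$ is the square bracket in Eq. (0.5a) and $\mathsf N=[(\varepsilon^2-1)r^2+Mr]/b^2$.

First, $(\vec k\cdot\vec n)'=\vec n^{\,2}-\vec k\cdot\vec g$ and $\vec k\cdot\vec g=Mr/\Sigma+bc_3$. Hence

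$$\frac{c_3}{b}=\langle\mathsf N\rangle-\frac{(\vec k\cdot\vec n)'}{b^2}.\tag{3.3}$$

Next, we reduce $C_3$ with two identities. The first follows from Eq. (1.7):

$$\frac{n_3^2}{\rho^2}-A=\Big(\frac{n_1}{\rho}\Big)'+\frac{\vec n^{\,2}-2n_2^2}{\rho^2}.$$

The second follows from $c_3=\mathrm{Im}[\Psi(q+ib)]$ and $\zeta^2=\rho^2+(q+ib)^2$:

$$\frac{(b^2+q^2)c_3}{b\rho^2}+\frac{2Bq}{b}-\frac{c_3}{b}=\frac{\mathrm{Im}[\Psi\zeta^2(q-ib)]}{b\rho^2}=-\frac{Mr(b^2+z^2)}{\Sigma XY}.$$

Adding the term $2Mr/(\Sigma\rho^2)$ contained in $\vec n^{\,2}/\rho^2$ turns the last expression into $\langle Mr/X\rangle$. By Eq. (1.4), we also have $\rho^{-2}=-b^2\langle X^{-1}\rangle$ and $(b^2+q^2)\rho^{-4}=\langle b^2X^{-1}-b^4X^{-2}\rangle$. Collecting terms,

$$C_3=\Big(\frac{n_1}{\rho}\Big)'+\frac{c_3}{b}-\frac{4\sigma^2b^2}{(XY)^2}+\Big\langle\frac{\mathsf B}{X}+\frac{2\varepsilon\sigma b^2-\sigma^2}{X^2}\Big\rangle,\qquad \mathsf B=\frac{\sigma^2}{b^2}-2\varepsilon\sigma-(2\varepsilon^2-1)b^2+Mr .\tag{3.4}$$

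The term in $(XY)^{-2}$ is not separable. We now show that the implicit definition of $H_c$ produces exactly this term.

### C. Matching with the separated Hamiltonian

By the definitions of $\mu$ and $K_0$, Eqs. (0.4) are equivalent to

$$m^2r^2+K+U=\mu^2r^2+K_0,\qquad K-m^2z^2+V=K_0-\mu^2z^2,$$

with $U$ and $V$ evaluated at $(m,K)$. At zero spin, the Jacobian with respect to $(m^2,K)$ is $\Sigma\neq0$. The solution therefore exists and is smooth for small spin.

Subtracting the two equations gives $-m^2=-\mu^2+\langle U\rangle$. Here $U_1=2s_3\Omega Y$ and $\langle U_1\rangle=-2s_3\Omega$. The function $\Omega=(Eb^2+aL-a^2E)\,b/(XY)$ depends on $(m,K)$ only through $b$. To first order,

$$m^2-\mu^2=2s_3\Omega,\qquad \frac{K}{m^2}-\frac{K_0}{\mu^2}=-\frac{2s_3\Omega\,(X+Y)}{\mu^2}.$$

Expanding about $(\mu,K_0)$, we obtain

$$2H_c=-\mu^2-2s_3\Omega+\langle U_2\rangle+s_3^2C_\times+O(3),\tag{3.5}$$

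where

$$\begin{aligned}C_\times=\frac{4\Omega(X+Y)}{\mu^2}\frac{\partial\Omega}{\partial(b^2)}&=\frac{4\sigma b^2(X+Y)}{(XY)^2}\Big[\varepsilon+\frac{\sigma}{2b^2}-\frac{\sigma(X+Y)}{XY}\Big]\\&=-\frac{4\sigma^2b^2}{(XY)^2}+\Big\langle\frac{4\sigma^2b^2}{X^3}-\frac{4\varepsilon\sigma b^2+2\sigma^2}{X^2}\Big\rangle .\end{aligned}$$

The non-separable term is the same as in Eq. (3.4). Thus

$$C_3=\Big(\frac{n_1}{\rho}\Big)'+\frac{c_3}{b}+C_\times+\langle\mathsf U\rangle,\qquad \mathsf U=\frac{\mathsf B}{X}+\frac{\sigma^2+6\varepsilon\sigma b^2}{X^2}-\frac{4\sigma^2b^2}{X^3}.\tag{3.6}$$

It remains to simplify $\mathsf U$. Let $\mathcal Df=\mathsf R\,\partial_rf+\tfrac12f\,\partial_r\mathsf R$. By Eq. (1.8), $(\Sigma r'f)'=\mathcal Df/\Sigma$, and similarly for $z$. Direct differentiation gives

$$\mathcal D\frac{r}{X^2}=-\varepsilon^2+\frac{2\varepsilon^2b^2+4\varepsilon\sigma-\Delta-r(r-M)}{X}+\frac{3r^2\Delta-6\varepsilon\sigma b^2-3\sigma^2}{X^2}+\frac{4\sigma^2b^2}{X^3},$$

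$$\mathcal D\frac{r}{b^2X}=\varepsilon^2+\mathsf N-\frac{2\varepsilon\sigma+\sigma^2/b^2+\Delta}{X}+\frac{2\sigma^2}{X^2}.$$

The sum of these two expressions and $\mathsf U$ is $1+\mathsf A+\mathsf N$. With $\Upsilon(X)=X^{-2}+(b^2X)^{-1}$, it follows that

$$\langle\mathsf U\rangle=\langle\mathsf A+\mathsf N\rangle-G_2',\qquad G_2=\Sigma\,\big[rr'\,\Upsilon(X)+zz'\,\Upsilon(Y)\big].\tag{3.7}$$

Inserting Eqs. (3.2), (3.3), (3.6) and (3.7) into Eq. (3.1) gives

$$2H_2=\langle U_2\rangle+s_3^2C_\times+G',\qquad G=s_3G_1+s_3^2\Big(\frac{n_1}{\rho}-G_2\Big)-(s_3^2-s_\perp^2)\frac{\vec k\cdot\vec n}{b^2}.\tag{3.8}$$

In $G_2$, the velocities stand for $\Sigma r'=\Delta p_r/\mu$ and $\Sigma z'=a\sin\theta\,p_\theta/\mu$.

### D. The final coordinates

Let $\chi=G/(2\mu)$, and let $\Xi$ be its time-one flow for $\omega_c$. An orbital bracket adds spin degrees, and a spin bracket adds them and subtracts one. Hence

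$$\{\chi,\,H\circ\Phi\}=\mu\chi'+O(3)=\tfrac12G'+O(3),$$

and all iterated brackets with $\chi$ are $O(3)$. Composition with $\Xi$ therefore subtracts $G'/2$ from $H\circ\Phi$. By Eqs. (2.5), (3.5) and (3.8),

$$H\circ\Phi\circ\Xi=H_c-\tfrac12(\kappa-1)\,\mathcal E_{ab}s^as^b+O(3).$$

The map $\Phi\circ\Xi$ is exactly symplectic. The flow $\Xi$ preserves the Killing charges because $\chi$ is invariant under the isometries. The physical value of any function $f(x,p)$, and the physical spin components in Marck's frame, are

$$\begin{aligned}f_{\rm phys}&=f+vf+\tfrac12v(vf)+\tfrac12(\vec s\cdot\iota_v\vec F)^\sharp f+\{f+vf,\chi\}+O(3),\\ \vec s_{\rm phys}&=\vec s-\tfrac12\vec\alpha(v)\times\vec s+\{\vec s,\chi\}+O(3).\end{aligned}\tag{3.9}$$

The right-hand sides are evaluated on the canonical variables, with $s_3=S_\parallel$. They are polynomial in $\vec s$, so they remain regular for aligned spins, where the angle $\varpi$ is undefined. This proves Result 1.

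## IV. Canonical Hamiltonian system on $\mathcal P$

We now set $\kappa=1$ and drop the $O(3)$ remainder. On bounded time intervals, this changes the position, momentum and spin by $O(3)$. The abbreviations (0.3) are now evaluated at $(m,K)$.

### A. Solution by quadrature

By Eq. (0.4), the function

$$\mathcal W=-Et+L\phi+S_\parallel\varpi+\int\frac{\sqrt{\mathcal R}}{\Delta}\,dr+\int\sqrt\Theta\,d\theta$$

is a complete integral of the Hamilton–Jacobi equation of $H_c$. Its five constants are $(H_c,K,p_t,L,S_\parallel)$. By Jacobi's theorem, $\partial\mathcal W/\partial H_c-\bar\tau$ and the other four derivatives of $\mathcal W$ are conserved.

Put $N_r=1+\partial_KU$ and $N_\theta=1+\partial_KV$. The conservation of $\partial_K\mathcal W$ defines a Mino-type time $\lambda$ in which the radial and polar motions decouple:

$$\frac{dr}{d\lambda}=\pm\frac{\sqrt{\mathcal R}}{N_r},\qquad \frac{d\theta}{d\lambda}=\pm\frac{\sqrt\Theta}{N_\theta}.\tag{4.1}$$

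For the conjugate pairs $(q^I,I)=(t,p_t),(\phi,L),(\varpi,S_\parallel)$, and for $\bar\tau$, the other derivatives give

$$\frac{dq^I}{d\lambda}=-\frac{\partial_I\mathcal R}{2\Delta N_r}-\frac{\partial_I\Theta}{2N_\theta},\qquad \frac{d\bar\tau}{d\lambda}=\frac{\partial_{H_c}\mathcal R}{2\Delta N_r}+\frac{\partial_{H_c}\Theta}{2N_\theta}.\tag{4.2}$$

Each right-hand side is a function of $r$ plus a function of $\theta$.

### B. Action-angle variables and Hamiltonian frequencies

Consider bound orbits with $L\neq0$. Three of the actions are $p_t$, $L$ and $S_\parallel$, with the usual convention for the non-compact time direction [21]. The other two are $\mathcal J_r=\frac1{2\pi}\oint p_r\,dr$ and $\mathcal J_\theta=\frac1{2\pi}\oint p_\theta\,d\theta$. The angles are the derivatives of $\mathcal W$ with respect to the actions.

Let $\mathcal R_0$ and $\Theta_0$ be the potentials (0.4) with $U=V=0$, and let $U_1,V_1$ be the terms of Eq. (0.5) linear in spin. Deform each cycle into a complex contour that closely encircles the interval between its turning points. The square roots can then be expanded under the integral:

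$$\begin{aligned}\mathcal J_r&=\frac1{2\pi}\oint\Big[\frac{\sqrt{\mathcal R_0}}{\Delta}-\frac{U}{2\sqrt{\mathcal R_0}}-\frac{\Delta U_1^2}{8\mathcal R_0^{3/2}}\Big]dr+O(3),\\ \mathcal J_\theta&=\frac1{2\pi}\oint\Big[\sqrt{\Theta_0}+\frac{V}{2\sqrt{\Theta_0}}-\frac{V_1^2}{8\Theta_0^{3/2}}\Big]d\theta+O(3).\end{aligned}\tag{4.3}$$

Both $\mathcal R_0$ and $\sin^2\!\theta\,\Theta_0$ are the quartic polynomials of geodesic motion, in $r$ and $\cos\theta$ respectively. These are therefore complete elliptic integrals on the geodesic curves.

Eliminating $dK$ between $d\mathcal J_r$ and $d\mathcal J_\theta$ gives the frequencies $\omega^i=\partial H_c/\partial\mathcal J_i$:

$$\omega^r=\frac{\partial_K\mathcal J_\theta}{\mathsf D},\qquad \omega^\theta=-\frac{\partial_K\mathcal J_r}{\mathsf D},\qquad \omega^I=-\omega^r\partial_I\mathcal J_r-\omega^\theta\partial_I\mathcal J_\theta,\tag{4.4}$$

where $\mathsf D=\partial_{H_c}\mathcal J_r\,\partial_K\mathcal J_\theta-\partial_K\mathcal J_r\,\partial_{H_c}\mathcal J_\theta$. This determinant is positive at zero spin, by inspection of the integrands, and hence for small spin.

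Dividing by $\omega^t=\partial H_c/\partial p_t$ gives the frequencies in coordinate time. The orbital frequencies are accurate through quadratic order. The precession frequency is a derivative with respect to $S_\parallel$, so it is accurate through linear order. This proves Result 2.

### C. A demonstration of the formalism: the Schwarzschild case

For $a=0$, all three rotational charges are preserved by $\Phi\circ\Xi$. The total angular momentum is thus $J^2=p_\theta^2+L^2/\sin^2\theta$. Since $V=2EbS_\parallel$, we have $J^2=m^2b^2+2EbS_\parallel$. With $f=1-2M/r$, the radial equation becomes

$$f^2p_r^2=E^2-f\Big[m^2+\frac{J^2+U_2}{r^2}-\frac{2EbS_\parallel}{r^2+b^2}\Big].\tag{4.5}$$

At leading order, $d\varpi/d\bar\tau=-mEJ/(J^2+m^2r^2)$. This is the rate of Marck's phase. Appendix B of Ref. [1] shows that it differs from the rate of the angle $\varpi$ used there by the derivative of a periodic function. The two radial actions therefore agree at linear order.

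The quadratic terms can be checked on circular orbits with aligned spin $s$. Set $m=M=1$ and $x=1/r$. In the original variables and the static frame, the Killing charges and Eq. (0.1) give, to this order,

$$J=rp^{\hat\phi}+s\sqrt f\,p^{\hat t},\qquad E=\sqrt f\,p^{\hat t}+sx^2p^{\hat\phi},\qquad \mu^2=1-s^2x^3(1+3J^2x^2).$$

The turning points are then the zeros of

$$(E-sJx^3)^2-f\big[(J-sE)^2x^2+\mu^2(1-s^2x^3)^2\big].\tag{4.6}$$

A circular orbit occurs when the critical value in $x$ vanishes. The critical values of Eq. (4.6) and of the right-hand side of Eq. (4.5) both expand as

$$E^2-\frac{f^2}{1-3x}+2sEJx^2(1-3x)+s^2\,\frac{x^2(1-3x)(3-19x+22x^2)}{1-6x}.$$

Here $x$ solves $J^{-2}=x(1-3x)$, and the geodesic value of $E$ has been used in the $s^2$ term. The two routes thus give the same relation $E(J)$ through quadratic order.

## V. Bodies other than black holes

We prove Result 3 with Poincaré's resonance criterion, which Ref. [11] applied numerically. Set $\mu=1$.

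### A. Resonant orbits

On an equatorial geodesic, $q=B=0$ and $\rho^2=r^2+b^2$. Let $\psi'=n_2/\rho$, so that $\varpi=\varpi_0-\psi$. By Eq. (1.7), the complex variable $\varrho=\rho e^{i\psi}$ obeys $\varrho''=-M\varrho/r^3$.

On a circular orbit, $\psi'^2=M/r^3$, and the squared epicyclic frequency of this central-force problem is $(M/r^3)(1-3b^2/r^2)$. The advance of $|\psi|$ per radial period therefore tends to $2\pi(1-3b^2/r^2)^{-1/2}$ in the circular limit. Between infinity and the innermost stable circular orbit, this takes every value in $(2\pi,\infty)$. By continuity, there are eccentric orbits with advance $N\pi$ for each $N\ge3$. On them $\sigma\ne0$, and the orbit and spin close after two radial periods, up to translations in $t$ and $\phi$.

Rüdiger's invariant is $bs_3$, up to a factor that depends only on the mass and does not affect the argument. Any continuation of it can be written in the canonical coordinates as $(\sqrt K/m)S_\parallel+\mathfrak K_2+O(3)$, with $\mathfrak K_2$ of degree two in the spin. The first term commutes with $H_c$. Conservation up to $O(3)$ therefore requires

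$$\mathfrak K_2'+\tfrac12b(\kappa-1)\,\partial_\varpi(\mathcal E_{ab}s^as^b)=0 .$$

On the equator, Eq. (1.3) gives $\partial_\varpi(\mathcal E_{ab}s^as^b)=3Ms_\perp^2\,\mathrm{Im}(e^{2i\varpi_0}\bar\varrho^{\,2})/r^5$. Integrate over the closed orbit, for arbitrary $\varpi_0$. For $\kappa\neq1$, a continuation can exist only if

$$\mathcal I:=\int_{\text{one radial period}}\frac{\varrho^2}{r^5}\,d\tau=0 .\tag{5.1}$$

### B. The resonant average does not vanish

Use Mino time, $d\tau=r^2d\lambda$, denoted by a dot. Put $x=1/r$ and $\eta=x\varrho$, so that $\mathcal I=\int x\eta^2\,d\lambda$. On the equator $\Lambda^2=a^2b^2$. Equation (1.8) and the equation for $\varrho$ become

$$\dot x^2=\varepsilon^2-1+2Mx+k_2x^2+2Mb^2x^3,\qquad \ddot\eta=(k_2+3Mb^2x)\,\eta,\tag{5.2}$$

where $k_2=2\varepsilon\Lambda-a^2-b^2$. The second equation is Lamé's equation. For $a=0$, it is the Hill equation of Refs. [1, 22].

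On an eccentric bound orbit, the cubic has three distinct real roots. So $x(\lambda)$ is an elliptic function, whose lattice is generated by the radial period and an imaginary period. It has one double pole $\lambda_0$ per cell, off the real axis. It is even in $\ell=\lambda-\lambda_0$, with $x\simeq2/(Mb^2\ell^2)$.

Let $\Pi=1+b^2x^2$. Since $\dot\psi=\sigma/(b\Pi)$, we have

$$\eta^2=C\,\Pi\,\exp\Big(\frac{2i\sigma}{b}\int_{\lambda_0}^{\lambda}\frac{d\lambda}{\Pi}\Big),\qquad C\ne0.\tag{5.3}$$

By Eq. (5.2), $\eta$ continues analytically away from the poles of $x$. By Eq. (5.3), it is single-valued around them. Hence $\eta$ is meromorphic.

The logarithmic derivative of $\eta^2$ is elliptic. So $x\eta^2$ is multiplied by a constant $\nu_*$ under the imaginary period. By the resonance condition, it is invariant under the radial period. Integrating around a period cell with one side on the real axis gives

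$$(1-\nu_*)\,\mathcal I=2\pi i\,\operatorname*{Res}_{\lambda_0}\,(x\eta^2).$$

The function $x\Pi$ is even in $\ell$, with leading term $8/(M^3b^4\ell^6)$. The exponent in Eq. (5.3) is odd in $\ell$, with leading term $i\sigma M^2b\,\ell^5/10$. Therefore

$$\operatorname*{Res}_{\lambda_0}\,(x\eta^2)=\frac{4iC\sigma}{5Mb^3}\neq0 .$$

Thus $\mathcal I\neq0$, which contradicts Eq. (5.1). This proves Result 3. In particular, for $\kappa\ne1$, no smooth, stationary and axisymmetric near-identity transformation can make $\varpi$ cyclic near these orbits.

## Appendix A: Brackets of the frame

Write a 1-form without a $d\mu$ component as $\gamma=\gamma_0\beta_0+\vec\gamma_\beta\cdot\vec\beta+\vec\gamma_w\cdot\vec w$. Since $\omega_0=-d\mu\wedge\beta_0+\mu\,w_i\wedge\beta_i$, we have

$$\mu\vec\beta(\gamma^\sharp)=\vec\gamma_w,\qquad \gamma^\sharp\mu=\gamma_0,\qquad [\gamma,\tilde\gamma]:=\mu\,\gamma(\tilde\gamma^\sharp)=\vec\gamma_\beta\cdot\vec{\tilde\gamma}_w-\vec\gamma_w\cdot\vec{\tilde\gamma}_\beta .$$

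In Marck's frame, $D\vec b=(b\alpha_2,-b\alpha_1,db)$ and $D\vec k=(d\rho+q\alpha_2,\ \rho\alpha_3-q\alpha_1,\ dq-\rho\alpha_2)$. Equation (1.5) then gives:

| $\gamma$ | $\gamma_0$ | $\vec\gamma_\beta$ | $\vec\gamma_w$ |
|---|---|---|---|
| $b\alpha_1$ | $0$ | $(n_3,0,-n_1)$ | $(-q,0,\rho)$ |
| $b\alpha_2$ | $0$ | $(0,n_3,-n_2)$ | $(0,-q,0)$ |
| $\rho\alpha_3-q\alpha_1$ | $n_2$ | $(0,\varepsilon,0)$ | $(-b,0,0)$ |
| $db$ | $0$ | $(n_2,-n_1,0)$ | $(0,\rho,0)$ |
| $d\rho+q\alpha_2$ | $n_1$ | $(\varepsilon,0,0)$ | $(0,b,0)$ |

The first three rows give $\vec y=s_i(\vec\alpha_i)_w$ and $v(\mu)=s_3n_2/\rho$.

From $d\sigma=D\vec b\cdot(\vec k\times\vec n)+D\vec k\cdot(\vec n\times\vec b)+D\vec n\cdot(\vec b\times\vec k)$, we find

$$(d\sigma)_\beta=\big(\rho n_2^2+n_3j+\varepsilon bn_2+b\rho c_3,\ \ -n_2\,\vec k\cdot\vec n-\varepsilon bn_1,\ \ qn_2^2-n_1j-b\rho c_1\big),$$

$$(d\sigma)_w=\big(b^2n_1-qj,\ \ (\rho^2+q^2+b^2)n_2+\varepsilon b\rho,\ \ \rho j\big).$$

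Taking scalar products gives $[\alpha_1,\alpha_2]=\rho n_2/b^2$ and $[\alpha_2,\alpha_3]=q\varepsilon/(b\rho)-qn_2/b^2$. For $i=1,2,3$, it also gives

$$[db,\alpha_i]=\Big(-\frac{qn_2}{b},\ -\frac jb,\ -\varepsilon-\frac{n_2(b^2+q^2)}{b\rho}\Big),$$

$$[d\rho,\alpha_i]=\Big(\frac{q\rho n_2}{b^2}-\frac{q\varepsilon}{b},\ -n_3,\ \frac{q^2n_2}{b^2}-\frac{2\varepsilon(b^2+q^2)}{b\rho}\Big),$$

$$[d\sigma,\alpha_1]=-\varepsilon qn_2-bn_1n_3-\rho\,\vec k\cdot\vec c,\qquad [d\sigma,\alpha_2]=-bn_2n_3-\varepsilon j,$$

$$[d\sigma,\alpha_3]=-b(n_2^2+n_3^2+\varepsilon^2)-\frac{\varepsilon n_2(\rho^2+2q^2+2b^2)}{\rho}-b^2c_3-q\,\vec k\cdot\vec c .$$

Finally, $\Omega=\mu\sigma/(b\rho^2)$, so the Leibniz rule gives

$$\Omega_i=\frac{n_2^2}{\rho^2}\,\delta_{i3}+\frac{[d\sigma,\alpha_i]}{b\rho^2}-\frac{n_2}{b\rho}[db,\alpha_i]-\frac{2n_2}{\rho^2}[d\rho,\alpha_i].$$

With $\varepsilon b-\rho n_2=\Lambda/b$, this is Eq. (2.8).
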